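# The Optimal Cost of Simulating Topological Insulators in an Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, which topological phases a nearest-neighbour optical-lattice simulator can reach in $D\ge3$ dimensions. With $N$ hyperfine states, a superlattice period at most $L$ and a gap $g$, the largest strong invariant is of order $N\min\{NL^D,1/g\}^{D-1}$. This holds in every symmetry class with an integer invariant. We construct all allowed values up to this order, and prove that no Hamiltonian exceeds it. In three dimensions, eight hyperfine states suffice for every strong phase of the periodic table. An invariant $\nu$ then costs a period of order $|\nu|^{1/6}$ and leaves a gap of order $|\nu|^{-1/2}$, and both exponents are optimal.

## 1. Introduction

Since Feynman suggested that one quantum system could imitate another [1], simulators have been judged both by the models they reach and by the resources they spend. For cold atoms, the obvious resources are the number of internal states, the complexity of the light pattern, and the temperature, which must lie below the gap.

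Mazza, Bermudez, Goldman, Rizzi, Martin-Delgado and Lewenstein [2] proposed an optical lattice with freely adjustable spin-dependent hopping between neighbouring sites. They used two- and four-component Wilson fermions to obtain representatives of several entries of the periodic table [3]. However, each integer entry contains infinitely many phases, and these representatives reach only the lowest ones.

Several routes to larger invariants are known. Stacking Wilson fermions requires a number of states proportional to $|\nu|$. Deng, Wang and Duan [4] obtain every three-dimensional winding number, with a hopping range proportional to $|\nu|$. Long-range hopping also raises the second Chern number [5]. Large-spin models have winding numbers quadratic in the number of components [6].

The limitations known to us concern two dimensions. Arriagada Cortés and Juričić [7] found the maximal Chern numbers of a family of finite-range two-band models, and left the multiband problem open. Onishi and Fu [8] bounded the gap of a Chern insulator by a sum rule, which was generalized in [9].

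Here we find the joint dependence of the largest invariant on all three resources, in every dimension $D\ge3$ and every integer class. Even without a superlattice, the three-dimensional winding number can grow like $N^3$, and no faster.

We borrow several tools. Auxiliary states are eliminated by a Schur complement, as in isospectral reduction [10], and wires are laid out in the manner of Kolmogorov and Barzdin [11]. Our gap estimate extends the sum-rule argument of [8, 9]. The bound in terms of $N$ and $L$ uses the residue form behind the Petrovskii–Oleinik inequalities [12], which also appears in [7], together with Witt's theorem on curves without real points [13].

Section 2 states the result. Sections 3 and 4 give the construction. Section 5 proves its optimality and is more technical; the applications in section 6 use only its statements. We conclude in section 7.

## 2. The Setup and the Main Result

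We consider non-interacting fermions on $\mathbb Z^D$ with Hamiltonian

$$
H=\sum_{\mathbf x}c^\dagger_{\mathbf x}\Lambda_{\mathbf x}c_{\mathbf x}+\sum_{\mathbf x,j}\left(c^\dagger_{\mathbf x+\mathbf e_j}U_{\mathbf x,j}\,c_{\mathbf x}+\mathrm{H.c.}\right),\tag{1}
$$

where $c_{\mathbf x}$ collects the hyperfine states. We say that $H$ *has resources* $(N,L,g)$ if:

- there are at most $N$ states per site;
- the couplings are invariant under $L'\mathbb Z^D$ for some $L'\le L$;
- $\|U_{\mathbf x,j}\|\le1$, and the single-particle spectrum avoids $(-g,g)$.

The case $L=1$ is the Hamiltonian of [2]. As there, symmetries are algebraic conditions on the single-particle Hamiltonian. They act on the hyperfine index, in the same way at every site.

Let $H(k)$ be the Bloch matrix of the unit cell, and $V_-$ and $V_+$ its occupied and empty bundles. For $D=2p$ the strong invariant is the Chern number $\nu=\int\mathrm{ch}_p(V_-)$. For $D=2p-1$ the integer classes are chiral,

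$$
H(k)=\begin{pmatrix}0&M(k)\\M(k)^\dagger&0\end{pmatrix},
$$

and $\nu$ is the winding number of $M$.

Every non-trivial entry of the periodic table has a Dirac representative [3], with anticommuting Hermitian involutions $\alpha_1,\dots,\alpha_D,\beta$ of some size $r$. We call a set of $r$ states a *multiplet*. The Wilson fermion

$$
H_0(k)=(1-D)\beta+\sum_j\left(U_je^{ik_j}+\mathrm{H.c.}\right),\qquad U_j=\tfrac12(\beta-i\alpha_j),\tag{2}
$$

is gapped and generates that entry. Its invariant is $\pm\nu_0$, where $\nu_0=1$ for an entry $\mathbb Z$ and $\nu_0=2$ for an entry $2\mathbb Z$.

**Theorem 1.** *Fix $D\ge3$ and a symmetry class with an integer invariant. There are constants $c,C,g_0>0$, depending only on $D$, with the following property. For $N\ge r$, $L\ge1$ and $0<g\le g_0$, put*

$$
\Phi=N\min\{NL^D,\ 1/g\}^{D-1}.
$$

*(i) Every $\nu\in\nu_0\mathbb Z$ with $|\nu|\le c\Phi$ is the invariant of a Hamiltonian in the class with resources $(N,L,g)$.*

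*(ii) Every Hamiltonian in the class with these resources has $|\nu|\le C\Phi$.*

The idea behind (i) is to replace each link of (2) by a wire of auxiliary states that crosses $R_j$ unit cells. The wires in different directions have additive costs, whereas the invariant is multiplied by $R_1\cdots R_D$. Below, $c_1,c_2,\dots$ are positive constants depending only on $D$.

## 3. Realization of Long-Range Hopping Operators

### 3.1. Exact Elimination of Auxiliary States

Suppose that the states split into two sets, each preserved by the symmetries, and that

$$
H(k)=\begin{pmatrix}H_1&W\\W^\dagger&B\end{pmatrix}
$$

with $B$ invertible and independent of $k$. Then

$$
H=G^\dagger(H_{\rm eff}\oplus B)G,\qquad H_{\rm eff}=H_1-WB^{-1}W^\dagger,\qquad G=\begin{pmatrix}1&0\\B^{-1}W^\dagger&1\end{pmatrix}.\tag{3}
$$

Thus $H$ is gapped exactly when $H_{\rm eff}$ is. Scaling the off-diagonal block of $G$ to zero preserves the gap and the symmetries, so $\nu(H)=\nu(H_{\rm eff})$. Moreover,

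$$
\|H^{-1}\|\le\|B^{-1}\|+\left(1+\|B^{-1}W^\dagger\|^2\right)\|H_{\rm eff}^{-1}\|.\tag{4}
$$

No weak-coupling assumption is involved.

### 3.2. Wires of Auxiliary States

Let $J$ be the adjacency matrix of a path with $\ell$ vertices. If $\ell$ is odd, we also set $J_{11}=1$. The equation $Jx=|b\rangle$ relates $x_{a+1}$ to $x_{a-1}$. Solving it on the even and odd vertices shows that $J$ is invertible, that all entries of $J^{-1}$ are $0$ or $\pm1$, and that $\eta=(J^{-1})_{1\ell}=\pm1$. Such a wire therefore transmits without attenuation at zero energy.

Place one multiplet, the *hub*, in each unit cell. For each $j$, join it to the hub $R_j$ cells away in direction $j$ by a wire of $\ell_j$ further multiplets. Consecutive multiplets must lie on equal or neighbouring sites, and different wires share no multiplet. In a gauge where each wire carries its whole Bloch phase on one bond, we choose

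$$
B=\bigoplus_jJ_j\otimes\beta,\qquad W=\sum_j\left(-\eta_je^{iR_jk_j}\langle1|_j\otimes U_j+\langle\ell_j|_j\otimes\beta\right).
$$

Then

$$
-WB^{-1}W^\dagger=\sum_j\left(U_je^{iR_jk_j}+\mathrm{H.c.}\right)-\sum_j\left[(J_j^{-1})_{11}U_j\beta U_j^\dagger+(J_j^{-1})_{\ell_j\ell_j}\beta\right].
$$

The second sum is constant, and we cancel it with the on-site term of the hub. If $\ell_j=0$, we link the hubs directly. We obtain exactly

$$
H_{\rm eff}(k)=H_0(R_1k_1,\dots,R_Dk_D),\qquad|\nu|=\nu_0R_1\cdots R_D.\tag{5}
$$

Reflecting one axis changes the sign of $\nu$. Unused multiplets receive the on-site term $\beta$.

Each symmetry requires all coupling matrices $X$ to satisfy $\Theta^\dagger X^*\Theta=\pm X$, or to anticommute with the chiral operator. These conditions hold for $U_j$ and $\beta$. They survive adjoints, real linear combinations and triple products, so the model stays in its class.

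Let $\ell\ge1$ bound the wire lengths. Since the entries of $J^{-1}$ are at most one in modulus, $\|B^{-1}\|\le\ell$ and $\|B^{-1}W^\dagger\|^2\le4D\ell$. Every multiplet has at most $2D$ bonds, so dividing $H$ by $2D$ ensures $\|U_{\mathbf x,j}\|\le1$. Equation (4) then gives

$$
g\ge c_1/\ell.\tag{6}
$$

## 4. From a Long-Range Hopping Operator to an Arbitrary Phase

We now pack the wires into the lattice and prove Theorem 1(i).

### 4.1. Many Hyperfine States

Fix integers $Q,L'\ge1$, put $R=QL'^{D-1}$, and let $1\le R_j\le R$. The wire in direction $j$ follows a closed walk on $(\mathbb Z/L')^D$. It starts at the origin and snakes through $\min\{R_j,L'^{D-1}\}$ sites of the plane $x_j=0$. At each of these it makes at most $Q$ full turns in direction $j$, with $R_j$ turns in total. It then retraces the snake.

This walk has length at most $3RL'$ and visits each site at most $Q+2$ times. We assign a separate multiplet to each visit. Including the hub, at most $4DQ$ multiplets per site are needed.

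Every integer $0\le\mu\le R^D$ can be written as $\sum_{a=0}^{D-1}\mu_aR^a$ with $0\le\mu_a\le R$. Each non-zero term is a product $R_1\cdots R_D$ of the allowed kind. Taking a direct sum of at most $D$ models and using (6), we realize

$$
\text{every }\nu=\mu\nu_0\text{ with }|\mu|\le Q\,(QL'^D)^{D-1},\quad\text{with resources }\left(N_0Q,\ L',\ \frac{c_2}{QL'^D}\right),\tag{7}
$$

where $N_0=4D^2r$.

For $N\ge N_0$ and $g\le g_0=c_2$, choose

$$
Q=\left\lfloor\min\{N/N_0,\ c_2/g\}\right\rfloor,\qquad L'=\min\left\{L,\ \left\lfloor(c_2/gQ)^{1/D}\right\rfloor\right\},
$$

and stack $K=\lfloor N/N_0Q\rfloor$ models (7). The result has resources $(N,L,g)$. Furthermore, $KQ\ge N/2N_0$ and $QL'^D\ge c_3\min\{NL^D,1/g\}$. This proves (i) for $N\ge N_0$.

### 4.2. A Single Multiplet

For $r\le N<N_0$, start from (7) with $Q=1$ and replace every site by a cube of side $s$. On each face reserve a bounded number of ports, at matching positions on opposite faces. Give each bond between neighbouring cubes its own port, periodically.

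Inside a cube we must place the multiplets on distinct sites and join them, to each other and to the ports, by lattice paths with disjoint interiors. Only finitely many connection patterns occur, and all degrees are at most $2D$. Since $D\ge3$, each pattern can be drawn with disjoint polygonal arcs that leave the vertices along distinct axis directions. These arcs can be followed on any sufficiently fine grid. Hence one value $s=s(D)$ serves for all patterns.

There is now one multiplet per site, and the wires are longer by a bounded factor. Section 3.2 applies to wires of any length. We therefore obtain every $|\mu|\le L'^{D(D-1)}$ with resources $(r,sL',c_4/L'^D)$.

Take $L'=\lfloor\min\{L/s,(c_4/g)^{1/D}\}\rfloor$. If this is zero, $\Phi$ is bounded by a constant, and for small $c$ statement (i) concerns only $\nu=0$. This completes the proof of (i).

## 5. Limits of the Quantum Simulator

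For Theorem 1(ii) we may forget all antiunitary symmetries. We prove the two bounds in the minimum separately.

### 5.1. The Limit Set by the Gap

First let $L=1$, so that $\|\partial_jH\|,\|\partial_j^2H\|\le2$. Let $P$ project onto $V_-$. The block $X=(1-P)(\partial_jP)P$ solves $HX-XH=-(1-P)(\partial_jH)P$. The occupied spectrum lies at least $2g$ below the empty one, so $\|\partial_jP\|=\|X\|\le1/g$.

Second-order perturbation theory gives

$$
\partial_j^2\operatorname{tr}(PH)=\operatorname{tr}(P\partial_j^2H)-2\sum_{E_a<0<E_b}(E_b-E_a)|\langle b|\partial_jP|a\rangle|^2\le2N-2g\|\partial_jP\|_2^2,
$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The left side averages to zero over the Brillouin zone. Hence the average of $\|\partial_jP\|_2^2$ is at most $N/g$.

Up to a constant, $\nu=\int\operatorname{tr}[\Gamma(1-2P)(dP)^D]$, where $\Gamma$ is the chiral operator for odd $D$ and the identity for even $D$. We estimate two derivatives in Hilbert–Schmidt norm and the rest in operator norm:

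$$
|\nu|\le c_5Ng^{1-D}.\tag{8}
$$

For period $L$, put (1) on $(\mathbb Z/L)^D$ and multiply every hopping in direction $j$ by $e^{ik_j}$. This gives a nearest-neighbour Bloch matrix with $NL^D$ states and the same gap. It is gauge equivalent to $H(Lk)$, so its invariant is $L^D\nu$. The factors $L^D$ cancel, and (8) holds for every period.

### 5.2. The Limit Set by the Unit Cell

The second bound comes from a statement that allows any finite hopping range and an arbitrarily small gap.

**Theorem 2.** *Let $D\ge3$, and let $H(k)$ be an $N\times N$ Bloch Hamiltonian that is invertible for all $k$, and chiral if $D$ is odd. Suppose that its hopping vectors lie in a $D$-dimensional lattice polytope $\Delta=-\Delta$, and put $v=D!\operatorname{Vol}\Delta$. Then*

$$
|\nu|\le\frac{v\,(N/2)^D}{(p-2)!\,(p!)^2}\quad(D=2p-1),\qquad\qquad|\nu|\le\frac{v\,N^D}{2\,(p!)^3}\quad(D=2p).\tag{9}
$$

For nearest-neighbour hopping, $v=2^D$. In a cell of side $L$, only the boundary states carry $k$-dependent couplings, and there are at most $2DNL^{D-1}$ of them. A small perturbation, chiral if necessary, makes the interior block invertible. Eliminating it by (3) leaves a nearest-neighbour Bloch matrix on the boundary states. Theorem 2 gives

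$$
|\nu|\le c_6(NL^{D-1})^D=c_6N(NL^D)^{D-1}.
$$

Together with (8), this is Theorem 1(ii).

The rest of this section proves Theorem 2. We express $\nu$ as a first Chern number on the real part of an algebraic surface. The gap provides a curve on that surface with no real points, and the genus of this curve bounds $\nu$.

### 5.3. An Inequality for Real Surfaces

For an antiholomorphic involution $\sigma$, write $f^\#=\overline{f\circ\sigma}$ and $\mathcal L^\#=\overline{\sigma^*\mathcal L}$. Fixed points of $\sigma$ are called real.

**Lemma 3.** *Let $\Sigma$ be a smooth projective surface with such an involution. Let $Z\subset\Sigma$ be a disjoint union of smooth, connected, $\sigma$-invariant curves $Z_a$ of genera $\gamma_a$, without real points. Let $\omega:\mathcal L\otimes\mathcal L^\#\to K_\Sigma(Z)$ be a real isomorphism of line bundles, and orient $\Sigma_{\mathbb R}$ by the forms $\omega(\phi\otimes\phi^\#)$.*

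*Let $y$ be a section of a line bundle $\mathcal Y$ such that the common zeros of $y$ and $y^\#$ are transversal and lie off $Z$. Put $\mathcal L'=\mathcal L\otimes\mathcal Y\otimes(\mathcal Y^\#)^{-1}$. If $H^1(\mathcal L(-Z))=H^1(\mathcal L'(-Z))=0$, then*

$$
\left|\int_{\Sigma_{\mathbb R}}c_1(\mathcal Y)\right|\le\sum_a(\gamma_a+1).\tag{10}
$$

*Proof.* A curve of genus $\gamma$ without real points carries, in every degree congruent to $\gamma+1$ modulo 2, a line bundle with an antilinear lift $\jmath$ of $\sigma$ such that $\jmath^2=-1$ [13]. In degree $\gamma+1$ this bundle has a section $\chi\ne0$ by Riemann–Roch. The function $f=\jmath\chi/\chi$ satisfies

$$
ff^\#=-1,\qquad\deg f\le\gamma+1.
$$

Choose such an $f$ on each $Z_a$. Let $\mathcal M\subset\mathcal L^{\oplus2}|_Z$ be the line subbundle with direction $(1:f)$. Let $\mathcal E\subset\mathcal L^{\oplus2}$ consist of the sections whose restriction to $Z$ lies in $\mathcal M$. It is locally free, and

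$$
0\to\mathcal L(-Z)^{\oplus2}\to\mathcal E\to\mathcal M\to0.
$$

The pairing $\langle\phi,\psi\rangle=\omega(\phi_1\psi_1^\#+\phi_2\psi_2^\#)$ has no pole on $\mathcal E$, because $1+ff^\#=0$. Since $\det\mathcal E=\mathcal L^2(-Z)$, its determinant is a unit. Thus $\mathcal E\times\mathcal E^\#\to K_\Sigma$ is a perfect pairing.

By adjunction, $\mathcal L$ has degree $\gamma_a-1$ on $Z_a$. Hence $\mathcal M$ has degree at least $-2$ there, and $h^1(Z_a,\mathcal M)\le\gamma_a+1$. The same reasoning applies to $\mathcal E'=\mathcal E\otimes\mathcal Y\otimes(\mathcal Y^\#)^{-1}$. Therefore

$$
h^1(\mathcal E)+h^1(\mathcal E')\le2\sum_a(\gamma_a+1).\tag{11}
$$

Let $\Pi=\{y=y^\#=0\}$. On $V=H^0(\Pi,\mathcal E\otimes\mathcal Y)$ define the non-degenerate Hermitian form

$$
\mathcal B(\phi,\psi)=i\sum_{x\in\Pi}\operatorname{Res}_x\frac{\langle\phi,\psi\rangle}{y\,y^\#}.
$$

A pair of conjugate points contributes signature zero. At a real point, use real coordinates with $y=\xi_1+i\xi_2$, so that $dy\wedge dy^\#=-2i\,d\xi_1\wedge d\xi_2$. The point contributes a definite form of rank two. Up to a universal sign, it is positive exactly when $d\xi_1\wedge d\xi_2$ is positively oriented. The signature of $\mathcal B$ is thus $\pm2\int_{\Sigma_{\mathbb R}}c_1(\mathcal Y)$.

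Let $I\subset V$ be the image of the global sections. The Koszul sequence

$$
0\to\mathcal E\otimes(\mathcal Y^\#)^{-1}\to\mathcal E\oplus\mathcal E'\to\mathcal E\otimes\mathcal Y\to(\mathcal E\otimes\mathcal Y)|_\Pi\to0
$$

gives a connecting map

$$
\delta:V\to H^2\big(\mathcal E\otimes(\mathcal Y^\#)^{-1}\big)=H^0\big((\mathcal E\otimes\mathcal Y)^\#\big)^*.
$$

Its kernel contains $I$, and $\ker\delta/I$ is a subquotient of $H^1(\mathcal E\oplus\mathcal E')$. By the residue description of Serre duality [14], $\delta$ is a non-zero multiple of the residue pairing, so $\ker\delta=I^\perp$. Hence $I$ is isotropic, and the signature is at most $\dim I^\perp/I$ in absolute value. Now (11) gives (10). ∎

### 5.4. The Surface of a Gapped Hamiltonian

We treat both parities together, using the following parameters.

| | matrix size $d$ | $m$ | $\rho$ | $e$ |
|---|---|---|---|---|
| $D=2p-1$ | $N/2$ | $d-p+1$ | $2d$ | $2$ |
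| $D=2p$ | $N$ | $d-p$ | $2d-1$ | $1$ |

In both cases $\rho-2m=D-1$. If $m<1$, the class defining $\nu$ vanishes on $U(d)$ or on the Grassmannians of $\mathbb C^d$, so $\nu=0$. We assume $m\ge1$.

Put $z_j=e^{ik_j}$, and resolve the normal fan of $\Delta$ by star subdivisions made in antipodal pairs. This gives a smooth projective toric variety $S$ to which $z\mapsto1/\bar z$ extends. Its real part is the Brillouin zone $T^D$. Laurent polynomials with exponents in $\Delta$ are the sections of an invariant, base-point-free toric divisor $h$, with $h^D=v$.

Let $F=\mathbb P^m\times\mathbb P^m$, with coordinates $u,w\in\mathbb C^{m+1}\subset\mathbb C^d$. Define

$$
X=S\times\mathbb P^1\times F,\qquad\sigma(z,t,u,w)=(1/\bar z,\bar t,\bar w,\bar u).
$$

Then $X_{\mathbb R}=T^D\times\mathbb{RP}^1\times\mathbb{CP}^m$. On $F$ put $\mathcal U=\mathcal O(1,0)^d\oplus\mathcal O(0,1)^d$.

- For odd $D$, let $A=t_0M+t_1M'$ with $M'(k)=M(-k)$, and let $\mathcal W=\mathcal U$. The winding number of $M'$ is $-\nu$.
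- For even $D$, let $A=t_0H+t_1H'$ with $H'=1$. Let $\mathcal W$ be the kernel of the surjection $\mathcal U\to\mathcal O(1,1)$, $(x,x')\mapsto w^Tx-u^Tx'$.

In both cases $\mathcal W$ has rank $\rho$, and

$$
K_F\otimes\det\mathcal W=\mathcal O(p-2,p-2).\tag{12}
$$

With $\#$ acting entrywise, $(Au,A^\#w)$ is a real section of $\mathcal V=\mathcal O(h)\boxtimes\mathcal O(1)\boxtimes\mathcal W$. For even $D$ this uses $A^\#=A^T$. Let $\Sigma$ be its zero locus. Let $Z$ be the union of $e$ fibres of $\Sigma$: the fibre $t_1=0$ and, for odd $D$, also $t_0=0$.

When the coefficients are complexified, $A$ and $A^\#$ become independent for odd $D$, and $A$ becomes an arbitrary matrix for even $D$. The resulting sections generate $\mathcal V$. Real coefficients are Zariski dense among complex ones. By Bertini's theorem, a small perturbation of $M,M'$ or $H,H'$ therefore makes the section transversal on $X$ and on the chosen fibres. It does not change the invariants.

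Now $\Sigma$ is a smooth surface and $Z$ is a smooth curve. A real point of $Z$ would give a null vector of an invertible matrix, so $Z$ has none.

To define $\mathcal L$, choose $\xi\in\mathbb Z^D$ orthogonal to no ray of the fan, and a small rational $\epsilon>0$. For $\lambda\in\frac12\mathbb Z$ put

$$
\mathcal A_\lambda=\mathcal O_S\big(\lfloor\lambda h-\epsilon\operatorname{div}z^\xi\rfloor\big).
$$

Conjugation replaces $\xi$ by $-\xi$. Comparing coefficients of the toric prime divisors gives

$$
\mathcal A_\lambda\otimes\mathcal A^\#_{\lambda'}=K_S\big((\lambda+\lambda')h\big)\qquad(\lambda+\lambda'\in\mathbb Z).\tag{13}
$$

We take

$$
\mathcal L=\mathcal A_{\rho/2}\boxtimes\mathcal O\big(\tfrac{\rho+e}2-1\big)\boxtimes\mathcal O(-1,p-1),\qquad\mathcal Y=\mathcal O(p,0).
$$

By (12) and (13), $\mathcal L\otimes\mathcal L^\#\cong K_X\otimes\det\mathcal V\otimes\mathcal O_{\mathbb P^1}(e)$. This isomorphism is unique up to a scalar, so it can be chosen real. By adjunction it restricts to the isomorphism $\omega$ required in Lemma 3. A generic form $y(u)$ of degree $p$ meets the transversality condition, by the same Bertini argument.

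### 5.5. Vanishing of Cohomology

We claim that, for $-1\le\kappa,\kappa'\le p-1$,

$$
H^q\big(F,\Lambda^i\mathcal W^*(\kappa,\kappa')\big)\ne0\quad\Longrightarrow\quad0\le i-q\le D-1.\tag{14}
$$

For even $D$, the bundle $\Lambda^i\mathcal W^*$ has a left resolution whose $j$-th term is $\Lambda^{i-j}\mathcal U^*(-j,-j)$. For odd $D$ only $j=0$ occurs. After twisting, the $j$-th term is a sum of bundles $\mathcal O(\kappa-l,\kappa'-l')$ with $l,l'\ge0$ and $l+l'=i+j$.

Since $\kappa\ge-1$, the cohomology of $\mathcal O_{\mathbb P^m}(\kappa-l)$ lies in degrees at most $l$, and likewise for $\kappa'$. Hence $q+j\le i+j$, which is the first inequality. By (12), Serre duality replaces $(q,i,\kappa,\kappa')$ with $(2m-q,\rho-i,p-2-\kappa,p-2-\kappa')$. This gives the second.

On a complete toric variety, the round-down of a nef toric $\mathbb Q$-divisor has no higher cohomology [15, §9.3]. So $\mathcal A_\lambda$ has only $H^0$ for $\lambda\ge0$. By (13) and Serre duality, it has only $H^D$ for $\lambda\le0$. It follows that

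$$
\mathcal C_\lambda=\mathcal A_\lambda\boxtimes\mathcal O(\lambda-1-e/2)
$$

has cohomology only in degrees $0$ and $D+1$. Indeed, the second factor has $H^0$ only if $\lambda>0$, and $H^1$ only if $\lambda\le0$.

The Koszul resolutions on $X$ of $\mathcal L(-Z)$ and $\mathcal L'(-Z)$ have $i$-th terms

$$
\mathcal C_{\rho/2-i}\boxtimes\Lambda^i\mathcal W^*(\kappa,\kappa'),\qquad(\kappa,\kappa')=(-1,p-1)\ \text{or}\ (p-1,-1).
$$

A contribution to $H^1$ on $\Sigma$ needs cohomology of $\mathcal C_{\rho/2-i}$ in degree $1+i-q$. By (14), this degree lies between $1$ and $D$. Both groups $H^1$ therefore vanish.

Similarly, $\mathcal O_S(-ih)$ has only $H^D$ for $i\ge1$, because $h$ is nef and big [15, §9.2]. The Koszul resolution of a fibre $Z_a\subset S\times F$, together with (14) for $\kappa=\kappa'=0$, gives $h^0(\mathcal O_{Z_a})\le1$. Each fibre is thus connected; it is non-empty because its degree, computed below, is positive. All hypotheses of Lemma 3 hold.

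### 5.6. Evaluation of the Inequality

Let $a,b$ be the hyperplane classes of $F$. The left side of (10) is $p\,|\int_{\Sigma_{\mathbb R}}a|$.

Write $t=(\cos\theta:\sin\theta)$ with $0\le\theta\le\pi$. Then $\Sigma_{\mathbb R}$ is the zero set of $A(k,\theta)u$. The form $\omega$ comes from $X$ and has simple poles on the chosen fibres. Its orientation therefore agrees with the zero-set orientation up to a sign, which is constant between these fibres and changes across each of them.

For the right side, adjunction on $S\times F$ gives, for each fibre,

$$
2\gamma-2=\big(K_S+\rho h+(p-2)(a+b)\big)\cdot Z_a.
$$

The number $-K_S\cdot Z_a$ is a positive integer multiple of $-K_S\cdot h^{D-1}$, to which every facet of $\Delta$ contributes at least one. There are at least four facets, so

$$
\gamma+1\le\tfrac\rho2\,h\cdot Z_a+(p-2)\,a\cdot Z_a.\tag{15}
$$

**Odd dimensions.** On each of the two arcs of $\theta$, the integral of $a$ counts, with signs, the points where the first $d-p+1$ columns of $A$ are dependent. This is the Chern class $c_p$ of the bundle obtained by gluing the two invertible ends of the arc. The bundle comes from a suspension, so $c_p=\pm(p-1)!\,\mathrm{ch}_p$. The count is thus $\pm(p-1)!$ times the change of winding number.

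The arcs run from $M$ to $M'$ and from $M'$ to $-M$, with changes $-2\nu$ and $2\nu$. They enter with opposite orientations, so $|\int a|=4(p-1)!\,|\nu|$. Lemma 3 gives

$$
2\,p!\,|\nu|\le\gamma+1.
$$

From $[Z_a]=(h+a)^d(h+b)^d$ we read off

$$
h\cdot Z_a=v\binom d{p-1}^2,\qquad a\cdot Z_a=v\binom dp\binom d{p-1}.
$$

Equation (15) now yields

$$
\gamma+1\le\frac{2(p-1)}p\,\frac{v\,d^D}{((p-1)!)^2},
$$

which proves the first bound in (9).

**Even dimensions.** There is one arc, from $H$ to $-H$. Extend $u$ to $\mathbb{CP}^{N-1}$, in which $\mathbb{CP}^m$ is dual to $a^{p-1}$. The section $Au$ takes values in

$$
\{x:\operatorname{Im}u^\dagger x=0\}\cong\mathbb R\oplus T\mathbb{CP}^{N-1}.
$$

We need the pairing of its relative Euler class with $a^p$. This is unchanged if we deform $A$ to $\cos\theta\operatorname{sgn}H+\sin\theta$, since the ends remain invertible.

The zero set is then $\mathbb P(V_-)$ at $\theta=\pi/4$ and $\mathbb P(V_+)$ at $\theta=3\pi/4$. The derivative is complex linear and invertible in the complex normal directions. In the direction $\theta$, it has opposite signs on the two components. The excess bundle is the vertical tangent bundle.

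By the splitting principle, $a^p$ times the vertical Euler class pushes forward from $\mathbb P(V_\pm)$ to $(-1)^pp!\,\mathrm{ch}_p(V_\pm)$. Since $\mathrm{ch}_p(V_+)=-\mathrm{ch}_p(V_-)$, we find $|\int a|=2\,p!\,|\nu|$. Lemma 3 gives

$$
2p\,p!\,|\nu|\le\gamma+1.
$$

The class $[Z]$ is homogeneous in $h,a,b$. Setting $h=1$, it equals

$$
\frac{(1+a)^N(1+b)^N}{1+a+b}=\sum_{j\ge0}(ab)^j(1+a)^{N-1-j}(1+b)^{N-1-j}.
$$

Therefore

$$
h\cdot Z=v\sum_{l<N}\binom l{p-1}^2,\qquad a\cdot Z=v\sum_{l<N}\binom lp\binom l{p-1}.
$$

Bounding these sums by integrals in (15), we get

$$
\gamma+1\le\frac{vN^D}{((p-1)!)^2}\left(\frac1{2p-1}+\frac{p-2}{2p^2}\right)\le\frac{vN^D}{p\,((p-1)!)^2}.
$$

This proves the second bound in (9), and completes the proofs of Theorems 1 and 2.

## 6. Applications of the Quantum Simulator

### 6.1. The Three-Dimensional Periodic Table

In three dimensions the Dirac representatives have $r=4$ in classes AIII, DIII and AII, and $r=8$ in classes CI and CII [3]. The $\mathbb Z_2$ phases of AII and CII are realized by (2) itself. For the integer classes, Theorem 1 gives the following costs of a large invariant. Here $\asymp$ denotes equality up to constant factors.

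| Restriction | Smallest remaining resource | Largest gap at that cost |
|---|---|---|
| homogeneous couplings, $L=1$ | $N\asymp\lvert\nu\rvert^{1/3}$ | $g\asymp\lvert\nu\rvert^{-1/3}$ |
| one multiplet, $N=r$ | $L\asymp\lvert\nu\rvert^{1/6}$ | $g\asymp\lvert\nu\rvert^{-1/2}$ |
| fixed small gap | $N\asymp\lvert\nu\rvert$ | fixed |

Thus eight states suffice for every strong three-dimensional phase. The last row shows that stacking has the optimal order when the gap is not allowed to shrink.

### 6.2. An Economical Homogeneous Model

In class AIII, one scalar wire can carry both directions of a link. Start from

$$
M_0(k)=\sum_{j=1}^3(\cos k_j+i\sigma_j\sin k_j)=\sum_{j=1}^3\left(e^{ik_j}|{+}_j\rangle\langle{+}_j|+e^{-ik_j}|{-}_j\rangle\langle{-}_j|\right),
$$

where $|{\pm}_j\rangle$ are the eigenvectors of $\sigma_j$. This matrix is a positive multiple of the identity at the origin and at the three permutations of $(\pi,0,0)$. The latter have the opposite orientation, so $|\nu|=2$.

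For each $j$, add to $M$ a diagonal block $J_j$ of size $\ell_j=R_j-1$. Couple it to the two original states through the upper and lower off-diagonal blocks

$$
-\eta_j\left(e^{iR_jk_j}|{+}_j\rangle\langle1|+|{-}_j\rangle\langle\ell_j|\right),\qquad|\ell_j\rangle\langle{+}_j|+e^{-iR_jk_j}|1\rangle\langle{-}_j|,
$$

which replace the direct hopping. Distributing the phase over the $R_j$ bonds makes every hopping nearest-neighbour. After a constant is cancelled on site, the Schur complement is $M_0(R_1k_1,R_2k_2,R_3k_3)$. Hence

$$
N=2(R_1+R_2+R_3-1),\qquad|\nu|=2R_1R_2R_3.
$$

Ten states, the size of the $F=9/2$ manifold of $^{40}$K, give $|\nu|=16$. Stacked Wilson fermions give $4$.

For a general $\nu$, take $R_j=\lfloor(|\nu|/2)^{1/3}\rfloor$. By Theorem 1, the remainder $O(|\nu|^{2/3})$ costs $O(|\nu|^{2/9})$ further states. Theorem 2 reads $|\nu|\le N^3/4$ in this case. The least number of states for homogeneous couplings therefore satisfies

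$$
(4|\nu|)^{1/3}\le N_{\min}(\nu)\le(3+o(1))\,(4|\nu|)^{1/3}.
$$

### 6.3. Kaplan Fermions and Longer Hopping

The invariant counts the net number of massless fermions on a wall with a trivial phase [16]. In $D=4$, a homogeneous nearest-neighbour model therefore binds a net number of at most $N^4$ Weyl fermions, and this order is attained.

Theorem 2 also has the optimal order for every $\Delta$. Choose $D$ vertices $\mathbf r_j$ of $\Delta$ whose determinant is largest in absolute value. By Cramer's rule, $\Delta\subset\sum_j[-1,1]\mathbf r_j$, so this value is at least $2^{-D}\operatorname{Vol}\Delta$. Substituting $k_j\to k\cdot\mathbf r_j$ in our homogeneous models multiplies $|\nu|$ by it, and gives order $N^D\operatorname{Vol}\Delta$.

## 7. Conclusions

We have shown that the nearest-neighbour Hamiltonian (1) reaches every strong phase of the periodic table in $D\ge3$. Its largest invariant is of order $N\min\{NL^D,1/g\}^{D-1}$, so internal states can be exchanged for a superlattice at a known price in the gap.

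The constants are not sharp. Our results also concern the lattice Hamiltonian rather than its optical implementation. A period $L>1$ requires spatially patterned Raman couplings, and large multiplets must respect the selection rules discussed in [2]. The particle–hole symmetries are imposed on a number-conserving model, so they reproduce the Bogoliubov spectrum of a superconductor without providing pairing.
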